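\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{On moment sequences and pattern-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Catalan numbers count the permutations that avoid a pattern of length three, and they are the moments of a probability distribution. It has been conjectured that the permutations avoiding any single classical pattern are likewise counted by a moment sequence. We disprove this. Every permutation is contained in a pattern whose avoidance numbers are not the moments of any positive measure on the real line. The proof shows that a growth estimate satisfied by moment sequences would pass, in weakened form, from single patterns to finite sets of patterns, and constructs sets of 36 patterns for which the weakened estimate fails.
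\end{abstract}

\section{Introduction}

A real sequence $(a_j)_{j\ge0}$ is a \emph{Hamburger moment sequence} if
\begin{equation}\label{e:mom}
a_j=\int_\R x^j\,d\mu(x),\qquad j=0,1,\ldots,
\end{equation}
for some positive measure $\mu$, and a \emph{Stieltjes moment sequence} if $\mu$ can be taken on $[0,\infty)$. By Hamburger's theorem, \eqref{e:mom} has a solution exactly when all Hankel matrices $(a_{i+j})_{0\le i,j\le l}$ are positive semidefinite. Liu and Pego \cite[Corollary~1]{LP} showed that $\mu$ can be taken on $[0,\tau]$ exactly when $\sum a_jz^j$ is a Pick function, analytic and nonnegative on $(-\infty,1/\tau)$. (A Pick function is analytic in the upper half plane and has nonnegative imaginary part there.) They applied this criterion to the Fuss--Catalan numbers.

Behind such results lies the question of which counting problems give rise to moment sequences. Pattern avoidance has become a main test case. A permutation $\sigma$ \emph{contains} $\pi$, written $\sigma\ge\pi$, if some subsequence of $\sigma$ is ordered like $\pi$. Otherwise $\sigma$ \emph{avoids} $\pi$. Let $a_j(\pi)$ be the number of permutations of length $j$ that avoid $\pi$. These numbers grow at most exponentially \cite{MT}, so the Pick criterion applies to them, as was pointed out in \cite{EP,BEGM}.

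For $\pi$ of length three, $a_j(\pi)$ is the Catalan number. Rains \cite{Rains} proved that $a_j(12\cdots k)$ is the $j$th moment of $|\operatorname{tr}U|^2$, where $U$ is a Haar unitary matrix of size $k-1$. The sequence $a_j(1342)$, found by B\'ona \cite{Bona}, is also a Stieltjes moment sequence \cite{BEGM}. Elvey Price \cite{EP} conjectured the same for $1324$, the remaining case of length four. Strong numerical evidence was given for $1324$ by Bostan, Elvey Price, Guttmann and Maillard \cite{BEGM}, and for all patterns of length five by Clisby, Conway, Guttmann and Inoue \cite{CCGI}. Both papers derive conditional lower bounds for growth rates from the moment property. From this work and that of Blitvi\'c and Steingr\'imsson \cite{BS} has come the conjecture that $(a_j(\pi))_{j\ge0}$ is a moment sequence for \emph{every} $\pi$. Our main result is that this is false, even in the weaker Hamburger form.

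\begin{thm}\label{t:main}
For every permutation $\alpha$ there is a permutation $\pi\ge\alpha$ such that $(a_j(\pi))_{j\ge0}$ is not a Hamburger moment sequence.
\end{thm}

\begin{cor}\label{c:main}
There are infinitely many patterns $\pi$ with all of the following properties.
\begin{itemize}
\item[(i)] $(a_j(\pi))_{j\ge0}$ is not a Stieltjes moment sequence.
\item[(ii)] Some Hankel matrix $(a_{i+j}(\pi))_{0\le i,j\le l}$ has a negative eigenvalue.
\item[(iii)] $\sum_j a_j(\pi)z^{j+1}$ does not extend to a Pick function.
\end{itemize}
\end{cor}

Only (iii) needs comment. If this series extended to a Pick function $F_1$, then $-F_1(1/z)$ would be a Pick function that is analytic and zero at infinity. Its integral representation would give \eqref{e:mom}, as in \cite[section~2]{LP}.

When several patterns are forbidden, the moment property fails for a trivial reason: only finitely many permutations may remain. A single pattern of length at least two never behaves in this way. Our method is to imitate several patterns by signed combinations of long single patterns, with an error so small that the abrupt end of a finite family can still be detected.

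In section~\ref{s:red} we derive a growth estimate from \eqref{e:mom} and reduce Theorem~\ref{t:main} to three propositions. Section~\ref{s:fin} constructs a finite family, defined by 36 patterns, which includes a large share of all permutations until just before it ends. In sections~\ref{s:frames} and~\ref{s:transfer} we construct long self-overlapping patterns and use them to transfer the estimate from one pattern to several. Section~\ref{s:div} shows that the transferred estimate fails for the finite family.

Some of the devices have well-known antecedents. The normalization $\sum a_jz^j/j!^2$ is that of Gessel \cite{Gessel}. The role of inclusion--exclusion and self-overlap resembles their role for words in \cite{GJ,GO}. Enforcing prescribed constraints by many forbidden patterns is in the spirit of Garrabrant and Pak \cite{GP}, and inversions are used as brackets in hardness proofs for pattern matching \cite{BBL}. Oscillations and wedges are standard building blocks \cite{Vatter}. The proof itself uses only classical analysis and the Erd\H os--Szekeres theorem.

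\section{Reduction}\label{s:red}

We regard a permutation as a finite set of points in the plane, no two on a horizontal or vertical line, up to increasing changes of the two coordinates. The empty permutation is allowed. A \emph{copy} of $\pi$ in $\sigma$ is a map $\pi\to\sigma$ that preserves both orders. The sum $\pi\oplus\pi'$ has $\pi'$ placed northeast of $\pi$. We write $[\pi]$ for the indicator function of $\{\sigma:\sigma\ge\pi\}$.

Fix a nonempty $\alpha$. We shall derive a contradiction from the hypothesis
\begin{equation}\tag{H}
(a_j(\pi))_{j\ge0}\text{ is a Hamburger moment sequence for every }\pi\ge\alpha .
\end{equation}

\subsection{Series}
To a function $f$ on permutations we associate the formal power series
\begin{equation}\label{e:Xf}
X_f(u)=\sum_\sigma u^{|\sigma|}\sum_{\sigma'\subseteq\sigma}(-1)^{|\sigma|-|\sigma'|}f(\sigma'),
\end{equation}
where the inner sum runs over all subsets of the points of $\sigma$. When $f=[\tau_1]\cdots[\tau_T]$ we denote this series by $B_{\tau_1,\ldots,\tau_T}$. For $X=\sum x_ju^j$ put $\hat X(z)=\sum x_jz^j/j!^2$. If $\bar f_j$ is the mean of $f$ over permutations of length $j$, then
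\begin{equation}\label{e:Poi}
\hat X_f(z)=e^{-z}\sum_{j\ge0}\bar f_j\,\frac{z^j}{j!}\,.
\end{equation}
With $\cD=\frac d{dz}z\frac d{dz}$, one checks on monomials that $\cD\,\widehat{uX}=\hat X$ and
\begin{equation}\label{e:prod}
\widehat{uXY}(z)=z\int_0^1\!\!\int_0^1\hat X(stz)\,\hat Y\big((1-s)(1-t)z\big)\,ds\,dt .
\end{equation}

From now on, patterns, functions and series may depend on an integer $n$ that tends to infinity along some sequence. Define the weights
\[
w(z)=|z|-\re z,\qquad w_0(z)=\tfrac12(|z|+|\re z|)-\re z .
\]
Then $0\le w_0\le w$, and $w_0=w/2$ in the right half plane.

\begin{definition}
Given $\beta=\beta(n)>0$, we write $X\prec\beta$ if $\hat X$ is entire and, for each fixed $c>0$,
\[
|\hat X(z)|\le\beta\,e^{w(z)+o(n)}\quad\text{uniformly for }|z|\le cn .
\]
We call $X$ \emph{tame} if $|\hat X(z)|\le e^{w_0(z)+o(n)}$ in the same sense. A \emph{multiplier of order $k$} is a tame series $M$ with integer coefficients, whose lowest nonzero term has degree $k$, and which satisfies $M\prec n^{-k}$.
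\end{definition}

Both weights are homogeneous and Lipschitz, and $st+(1-s)(1-t)\le1$. So \eqref{e:prod} and Cauchy's estimate on unit discs give the following rules. If $X\prec\beta$ and $Y\prec\beta'$, then $XY\prec\beta\beta'$. A product of two tame series is tame. A product of two multipliers is a multiplier, and the orders add.

Call $f$ \emph{moderate} if $|f(\sigma)|\le e^{o(n)}(1+o(1))^{|\sigma|}$, uniformly in $\sigma$.

\begin{lem}\label{l:rare}
Let $k=o(n)$. Suppose $f$ is moderate, and $f(\sigma)=0$ unless $\sigma$ contains one of $e^{o(n)}$ given patterns of length at least $k$. Then $X_f\prec n^{-k}$.
\end{lem}

\begin{proof}
We may shorten the patterns to length $k$. A random permutation of length $j$ contains a given one with probability at most $\binom jk/k!$. By \eqref{e:Poi}, with $y=(1+o(1))|z|$,
\[
|\hat X_f(z)|\le e^{-\re z+o(n)}\,y^ke^y/k!^2 .
\]
For $y=O(n)$ we have $y^k/k!^2\le n^{-k}\,O(n/k)^{2k}=n^{-k}e^{o(n)}$.
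\end{proof}

The moment property enters only through the next lemma.

\begin{lem}\label{l:tame}
If $(a_j(\pi))$ is a Hamburger moment sequence, then $|\hat B_\pi(z)|\le3e^{w_0(z)}$ for all $z$. So under {\rm(H)}, if $\pi\ge\alpha$ and $|\pi|=o(n)$, then $B_\pi$ is a multiplier of order $|\pi|$.
\end{lem}

\begin{proof}
Since $a_j(\pi)\le j!$, the Cauchy--Schwarz inequality gives $\int|x|^j\,d\mu\le2\,j!$. The function
\[
I(\zeta)=\sum_j\frac{\zeta^j}{j!^2}=\frac1\pi\int_0^\pi e^{2\sqrt\zeta\cos\theta}\,d\theta
\]
satisfies $|I(\zeta)|\le I\big((|\zeta|+\re\zeta)/2\big)$. With $y=(|z|+|\re z|)/2$ we find
\[
|1-\hat B_\pi(z)|=\Big|e^{-z}\int I(xz)\,d\mu(x)\Big|\le e^{-\re z}\int I(|x|y)\,d\mu(x)\le2e^{y-\re z}.
\]
The last assertion now follows from Lemma~\ref{l:rare}.
\end{proof}

\subsection{Three propositions}

\begin{prop}\label{p:fin}
Let $\eps>0$. For infinitely many $n$ there are patterns $\pi_0,\ldots,\pi_{35}\ge\alpha$ of length $O(n^{3/5})$ with the following property. The set of permutations that contain $\pi_0$ and avoid $\pi_1,\ldots,\pi_{35}$ has at least $e^{-\eps n}n!$ members of length $n$, and none of length greater than $n+O(n^{4/5})$.
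\end{prop}

It is essential that the number of patterns does not depend on $\eps$.

\begin{prop}\label{p:transfer}
Assume {\rm(H)}. For each $T\ge1$ there is a constant $C_T$, depending only on $T$, with the following property. Let $L\to\infty$ with $L=O(n/\log n)$, and let $\tau_1,\ldots,\tau_T\ge\alpha$ have length at most $L$. Then there are a multiplier $M$ of order $k\le C_TL$ and a tame series $X$ such that
\[
MB_{\tau_1,\ldots,\tau_T}-X\prec n^{-k-L}.
\]
\end{prop}

\begin{prop}\label{p:div}
Let $f$ be the indicator function of the set in Proposition~\ref{p:fin}, and let $\delta>0$. Suppose $MX_f-X\prec n^{-k}e^{-\delta n}$, where $X$ is tame, $M$ is a multiplier of order $k$, and $k\log n+\delta n\le n/1000$. Then $\eps\ge\delta/24$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (H). Put $C=2^{35}\max_{T\le36}C_T$, $\delta=1/(2000(C+1))$ and $L=\lceil\delta n/\log n\rceil$. Take the patterns of Proposition~\ref{p:fin} with $\eps=\delta/25$, so that $f=[\pi_0]\prod_{i\ge1}(1-[\pi_i])$. Then $X_f$ is a signed sum of $2^{35}$ series to which Proposition~\ref{p:transfer} applies. The product $M$ of their multipliers has order $k\le CL$, and $MX_f-X\prec n^{-k-L}$ for some tame $X$. This contradicts Proposition~\ref{p:div}.
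\end{proof}

\section{A finite family}\label{s:fin}

Here we prove Proposition~\ref{p:fin}. By Stirling's formula we can fix integers $s>t$ with $\binom st\ge(es/t)^te^{-\eps t/2}$. Divide the square $[0,r]^2$ into unit cells, where $r\to\infty$, and number the columns and the rows from $1$ to $r$. A \emph{chain} is a set of cells
\[
\{(c+2i,\,c'+2i):1\le i\le s\},\qquad 0\le c,c'\le r-2s-1,\quad c'\equiv0\text{ or }1\pmod{2s}.
\]
The chains are disjoint, miss the outermost rows and columns, and cover all but $O(r)$ cells. Let $\nu$ be $t$ times the number of chains, so $\nu\sim tr^2/s$. We shall enforce two rules.
\begin{itemize}
\item[] \emph{Rule 1.} No chain has $t+1$ occupied cells.
\item[] \emph{Rule 2.} No cell contains two points.
\end{itemize}

1. \textit{The pattern $\pi_0$.}
Each rule has a bounded number of \emph{modes}. A mode is a pair $(\cX,\cY)$, where $\cX$ is a family of sets of columns and $\cY$ is a family of sets of rows. A mode of Rule~1 is obtained by fixing a $(t+1)$-subset $A\subseteq\{1,\ldots,s\}$ and the residues of $c$ and $c'$ modulo $2s$, and taking $\cX=\{c+2A\}$ and $\cY=\{c'+2A\}$, with $c,c'$ as above. In a mode of Rule~2, $\cX$ consists of the single columns of one parity and $\cY$ of the single rows of one parity. In each family no two columns (or rows) are adjacent, and the sets follow one another without interlacing.

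Let $I_0=(-1,r+1)$, $I_1=(r+1,r+2)$ and $I_2=(r+2,r+3)$. Assign disjoint closed intervals $J\subset I_i$ to the modes of Rule~$i$. For each mode, place the following points.
\begin{itemize}
\item[(a)] A \emph{corner pair}, at the northwest and southeast corners of $J\times J$.
\item[(b)] For each set in $\cX$, a decreasing sequence in the interior of $I_0\times J$, with one point just to the left and one just to the right of each column of the set. These \emph{bracket sequences} are arranged so that each lies above the preceding one.
\item[(c)] For each set in $\cY$, the same with the two coordinates exchanged.
\end{itemize}

Next we add sixteen \emph{markers}. These are permutations of length $\lceil\nu^{3/5}\rceil$, chosen in step~4, each drawn in a tiny square whose horizontal and vertical strips contain no other point. Eight lie below the line $y=-2$. They are four \emph{grid markers}, at abscissae $-1,r+1,r+2,r+3$, and four \emph{fences}, two under column $1$ and two under column $r$. The other eight are placed in the same way with the coordinates exchanged. All these points, taken in general position, form $\pi_0$. Put $n=\nu+|\pi_0|$.

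2. \textit{The forbidden patterns.}
Take the eight grid markers, the corner pair of one mode, and one bracket sequence of each of the types (b) and (c) from that mode. For Rule~1, add $t+1$ points, the $i$th of which lies in the $i$th bracketed column and the $i$th bracketed row. This gives $\pi_1$. For Rule~2, add an increasing or a decreasing pair in the bracketed cell. This gives $\pi_2$ and $\pi_3$. These three patterns do not depend on the mode or on the sequences chosen.

Let $\ell_+$ and $\ell_-$ be the greatest lengths of an increasing and of a decreasing subsequence of $\pi_0$. Each fence has two \emph{outer quadrants}. For a fence under column~$1$ they are the regions northwest and southwest of the whole fence, and the other cases are symmetric. For each of the sixteen outer quadrants, we forbid the fence together with an increasing sequence of length $\ell_++1$ in the quadrant, and also the fence together with a decreasing sequence of length $\ell_-+1$ there. This gives $\pi_4,\ldots,\pi_{35}$.

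3. \textit{The bound on length.}
Suppose $\sigma$ contains $\pi_0$ and avoids the other patterns. Draw $\sigma$ so that a copy of $\pi_0$ is in the position described and no point lies on the boundary of a cell. Then both rules hold, so $[0,r]^2$ contains at most $\nu+O(r)$ points. A point to the left of this square lies to the left of two fences with disjoint vertical ranges, hence in an outer quadrant of one of them. The other three sides are similar. By the Erd\H os--Szekeres theorem, an outer quadrant holds at most $\ell_+\ell_-$ points. Thus
\begin{equation}\label{e:len}
|\sigma|\le\nu+O(r)+16\,\ell_+\ell_- .
\end{equation}

4. \textit{The count.}
Add $\nu$ points to $\pi_0$, near the centres of $t$ cells from each chain. The horizontal order within each column and the vertical order within each row are arbitrary. If $\nu_1+\cdots+\nu_r=\nu$, then $\prod\nu_i!\ge(\nu/er)^\nu$ by convexity. So the number of such arrangements is at least
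\[
\binom st^{\nu/t}\Big(\frac\nu{er}\Big)^{2\nu}\ge n!\,e^{-\eps n/2-o(n)} .
\]
A given permutation arises from at most $\binom n\nu=e^{o(n)}$ arrangements.

Choose the markers independently and uniformly at random, and write $l=\lceil\nu^{3/5}\rceil$. For a fixed arrangement, the probability that a given marker has a copy disjoint from itself is at most $\binom nl/l!=o(1)$. Also, with probability $1-o(1)$, every marker contains $\alpha$ and has no monotone subsequence longer than $3\sqrt l$. Fix markers with the last two properties, such that in at least half of the arrangements every copy of each marker meets that marker. The points in (a)--(c) number $O(r)$, and their decreasing subsequences have bounded length. Hence $\ell_+=O(n^{1/2})$ and $\ell_-=O(n^{3/10})$, and \eqref{e:len} is the required bound on length.

It remains to show that these arrangements avoid $\pi_1,\ldots,\pi_{35}$. Any copy of a fence meets the true fence, so its outer quadrants contain only points of $\pi_0$. This excludes $\pi_4,\ldots,\pi_{35}$. In a copy of $\pi_1$, $\pi_2$ or $\pi_3$, each grid marker meets the true one. The remaining points of the copy therefore lie in $\{x>-2,\ y>-2\}$, where there are no markers, and each lies in its intended zone $I_i\times I_j$. The only decreasing pairs in $I_1\times I_1$ or $I_2\times I_2$ are corner pairs, so the copy selects a mode of the correct rule. Its two decreasing sequences then lie in $I_0\times J$ and $J\times I_0$, and must be bracket sequences of that mode. So the added points violate a rule, which they do not. This proves Proposition~\ref{p:fin}.

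\section{Frames}\label{s:frames}

We now construct a long periodic pattern with empty slots, into which other patterns can be inserted. Its purpose is that two copies which differ by one period test the same region for two different patterns.

\subsection{Construction}
A \emph{bead} is a sum of three pairs, each equal to $12$ or $21$. The first two are called \emph{code pairs}. The \emph{right wedge} of length $l$ is the permutation $1,l,2,l-1,\ldots$, and its \emph{tip} is its last point. Rotating it gives the up, left and down wedges.

Let $h$ be a large multiple of $288$. A block of type $U$ is an increasing sequence of $h/12$ beads. A block of type $V$ is obtained from $2413$ by replacing its four points, from left to right, by an up, a right, a left and a down wedge of length $h/48$, and then replacing every point by a bead. The \emph{slot} of such a block is the open rectangle that lies horizontally between the second and third wedges and vertically between the first and fourth. Each side of the slot is determined by a point in the tip bead of one wedge.

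A \emph{frame} consists of blocks $U_1,V_1,\ldots,U_m,V_m$, in this order from left to right. The blocks occupy disjoint vertical ranges, ordered by putting
\begin{equation}\label{e:level}
U_i\text{ at level }2i+1,\qquad V_i\text{ at level }2i-2 .
\end{equation}
Number the $K=mh$ points from left to right. \emph{Period $i$} is $U_i\cup V_i=\{x:(i-1)h<x\le ih\}$, and \emph{slot $i$} is the slot of $V_i$. The code pairs are the same in every period, and are fixed in Lemma~\ref{l:code}. The third pair of each bead in $V_i$ is $12$. The third pair of a bead in $U_i$ is a \emph{switch}. A vector $\omega\in\{0,1\}^{K/12}$ sets each switch to $12$ or $21$ respectively, and we call the resulting frame $F_\omega$.

Let $\phi,\psi$ be copies of $F_\omega$ in one permutation. A point of their union is \emph{shared}, \emph{$\phi$-only} or \emph{$\psi$-only}. The \emph{offset} of a shared point $p=\phi(y)=\psi(x)$ is
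\begin{equation}\label{e:off}
y-x=\#\{\phi\text{-only points left of }p\}-\#\{\psi\text{-only points left of }p\}.
\end{equation}
Call a period \emph{regular} for $(\phi,\psi)$ if its image under $\psi$ has at most $\eta h$ points that are $\psi$-only, and at most $\eta h$ points that are $\phi$-only lie horizontally between the first and last shared points of this image.

\begin{lem}\label{l:code}
There is an absolute constant $\eta>0$, with $1/\eta$ an integer, such that for all large $h$ the code pairs can be chosen with the following property. For all $m,\omega,\phi,\psi$ and every regular period, there is an integer $d$ such that $\psi(x)=\phi(x+dh)$ for all but $h/500$ points $x$ of the period.
\end{lem}

\begin{proof}
Choose the code pairs of one period by fair coin tosses. Let $b(x)$ record whether the frame rises or falls from $x$ to $x+1$. For $x\not\equiv5\pmod6$, $b(x)$ is independent of $\omega$ and has period $h$. It is deterministic for even $x$, and is a coin toss for $x\equiv1,3\pmod6$.

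On the shared points of a regular period define $\theta$ by $\psi(x)=\phi(\theta(x))$. Up to translations by multiples of $h$, the number of possible maps $\theta$ is at most
\begin{equation}\label{e:theta}
h\Big(\sum_{j\le\eta h}\binom{2h}j\Big)^2 .
\end{equation}
Suppose $\theta(x)\not\equiv x\pmod h$ for at least $h/1000$ points $x$. The map $\theta$ is a translation on the whole of each bead, with at most $2\eta h$ exceptions. So for small $\eta$, at least $h/7000$ beads are translated by an amount not divisible by $h$. In each of them, one of the two points $x\equiv1,3\pmod6$ has $\theta(x)\not\equiv5\pmod6$, and it gives an equation $b(x)=b(\theta(x))$. Since $\theta$ takes each residue modulo $h$ at most twice, each equation shares a residue with at most four others. Hence a fifth of the equations involve disjoint residues, and these all hold with probability at most $2^{-h/35000}$.

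For small $\eta$ and large $h$, the product of this probability with \eqref{e:theta} is less than $1$. So some choice of code pairs excludes all such $\theta$. Finally, the offsets within a regular period differ by at most $2\eta h<h$, so those divisible by $h$ are equal.
\end{proof}

We fix this code and put
\[
q=4/\eta,\qquad m=100q^2,\qquad g=\lfloor\eta h/2\rfloor .
\]

\subsection{Overlaps}
Call $\sigma$ \emph{$\omega$-good} if any $q$ copies of $F_\omega$ in $\sigma$, not necessarily distinct, cover at most $K+h+g$ points together. Say that $\psi$ is a \emph{shift} of $\phi$ if for every $i<m$,
\begin{equation}\label{e:shift}
\psi(x)=\phi(x+h)\quad\text{for all but $h/500$ points $x$ of period $i$.}
\end{equation}
For two copies in an $\omega$-good permutation, the $\phi$-only points and the $\psi$-only points each number at most $h+g<2h$. Hence fewer than $q$ periods are irregular, and $|d|\le1$ in Lemma~\ref{l:code}.

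\begin{lem}\label{l:dich}
Let $\phi,\psi$ be copies of $F_\omega$ in an $\omega$-good permutation. Either one is a shift of the other, or $d=0$ in every regular period. If $\psi$ is a shift of $\phi$, the two copies cover at least $K+h$ points, with equality only if $\psi(x)=\phi(x+h)$ for all $x\le K-h$.
\end{lem}

\begin{proof}
If some $d$ is nonzero, then after exchanging the copies if necessary, \eqref{e:shift} holds for one $i$. We show that it spreads in both directions.

Suppose $i\ge2$. Take $p\in\psi(V_i)\cap\phi(V_{i+1})$ with offset $h$. By \eqref{e:off}, at most $g$ points left of $p$ are $\psi$-only. So the first shared point $p'=\psi(x)=\phi(y)$ of $\psi(U_{i-1})$ has $x\le(i-2)h+g+1$. By \eqref{e:level}, $p'$ is higher than $p$. Every point of the frame that is higher than a point of $V_{i+1}$ belongs to period $i$ or later, so $y\ge(i-1)h+1$. Thus $p'$ has offset at least $h-g$, and at most $2g$ points right of $p'$ are $\phi$-only. Period $i-1$ is therefore regular, with offsets at least $h-2g>0$. Lemma~\ref{l:code} gives \eqref{e:shift} for $i-1$.

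Suppose $i\le m-2$. Take $p\in\psi(U_i)\cap\phi(U_{i+1})$ with offset $h$. At most $g$ points right of $p$ are $\phi$-only, so the last shared point $p'=\psi(x)=\phi(y)$ of $\phi(V_{i+2})$ has $y\ge(i+2)h-g$. It is lower than $p$, so $x\le(i+1)h$. Again $p'$ has offset at least $h-g$, so at most $2g$ points left of it are $\psi$-only. Hence period $i+2$ is regular for $(\psi,\phi)$, and Lemma~\ref{l:code} gives \eqref{e:shift} for $i+1$.

A point of offset $h$ requires $h$ points that are $\phi$-only. If there are exactly $h$, the two arguments above apply with $0$ in place of $g$. They show that $\psi(1)$ and $\phi(K)$ are shared and have offset $h$, and the last assertion follows.
\end{proof}

\begin{lem}\label{l:switch}
Suppose $\sigma$ is $\omega$-good and no copy of $F_\omega$ in $\sigma$ is a shift of another. Then there is a switch on which all copies agree.
\end{lem}

\begin{proof}
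We may assume there is a copy $\phi$. We claim that some period is regular for $(\phi,\psi)$ for every $\psi$. If not, for $1\le l\le q/2$ choose $\psi_l$ making period $i_l=(2q+1)l$ irregular. There are regular periods within distance $q$ on both sides of $i_l$, and each contains a point of offset $0$. Between these two points the $\psi_l$-only and the $\phi$-only points are equal in number, and this number exceeds $\eta h$. For different $l$ these horizontal ranges are disjoint. So $\phi$ and the $\psi_l$ cover more than $K+2h$ points, a contradiction.

Let $i$ be such a period. Every copy differs from $\phi$ on at most $h/500$ beads of $U_i$. Suppose that each of the $h/36$ beads in the middle third of $U_i$ is one on which some copy differs from $\phi$. Take the maximal run of consecutive beads around it on which that copy differs from $\phi$. The run is flanked, inside $U_i$, by two beads on which the two copies agree. Since $U_i$ is an increasing sequence of beads, we may substitute this run into $\phi$ and obtain another copy.

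The flanked runs cover the middle third. A minimal subcover splits into two families of disjoint intervals, and one of them has total length at least $h/72$. Substituting all its runs gives a copy that differs from $\phi$ on at least $h/216$ beads, a contradiction. So all copies agree on some bead of $U_i$.
\end{proof}

\subsection{Windows}
A \emph{window} in $\sigma$ is a triple $\bR=(R_1,R_2,R_3)$ of open rectangles, each northeast of the preceding one, whose sides lie on lines through points of $\sigma$. We require these bounding points to lie outside the \emph{strips} of $\bR$, that is, the six open horizontal and vertical strips spanned by the rectangles. Let $\sigma^\bR$ be $\sigma$ with the points in the strips deleted. Call $\sigma$ \emph{$\omega$-double} if it is $\omega$-good and some copy of $F_\omega$ in it is a shift of another.

\begin{lem}\label{l:window}
Let $\sigma$ be $\omega$-double. The copies of $F_\omega$ fall into two classes, left and right, such that every right copy is a shift of every left copy. Let the window of a left copy consist of its slots $3,4,5$, and that of a right copy of its slots $2,3,4$. Then there is a \emph{maximal window} $\bR$, whose rectangles contain the corresponding rectangles of every copy. Each copy can be altered, within the bounding boxes of the three blocks $V_i$ concerned, to a copy of the same class with window $\bR$.
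\end{lem}

\begin{proof}
By Lemma~\ref{l:dich}, for any two copies there is a $d\in\{0,\pm1\}$ such that $\psi(x)=\phi(x+dh)$ for at least $0.9K$ points $x$. This number is unique and is additive over triples of copies, and it equals $1$ exactly for shifts. This gives the two classes. By \eqref{e:shift}, any two copies differ at no more than $h/250$ points of corresponding blocks of their windows. (Two copies of the same class are compared through a copy of the other class.)

Consider the left side of one of the three rectangles. Let $\psi$ be a copy for which it lies furthest left, and let $\phi$ be any copy. The right wedge that determines this side consists of $h/96$ disjoint pairs of consecutive beads, so $\phi$ and $\psi$ agree on one such pair. In both copies, the beads after this pair lie to its right and vertically between its two beads. Those of $\psi$ extend no further right than those of $\phi$. So we may substitute them into $\phi$. The result is a copy of the same class, in which this side is extremal and the other eleven sides are unchanged. The other sides are treated in the same way, one after another.
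\end{proof}

From now on we suppose $h\to\infty$ and $h=O(n/\log n)$. Write $X\approx Y$ if $X-Y\prec n^{-K-h-g}$ and $X-Y$ has no terms of degree at most $K+h+g$. This relation is preserved under multiplication by a series that is $\prec1$.

The union of $q$ copies of $F_\omega$ is determined by the sets of positions and of values that each copy occupies in it. So there are only $e^{O(K)}=e^{o(n)}$ such unions. Lemma~\ref{l:rare} now shows that
\begin{equation}\label{e:bad}
X_f\approx X_{f'}\quad\text{if $f,f'$ are moderate and agree on $\omega$-good permutations.}
\end{equation}
This estimate and those below are uniform in $\omega$.

Call a moderate function $\gamma$ a \emph{frame weight} if it vanishes except on $\omega$-double permutations, and $\gamma(\sigma)=\gamma(\sigma^\bR)$ when $\bR$ is the maximal window of $\sigma$. By Lemmas~\ref{l:rare} and~\ref{l:dich}, $X_\gamma\prec n^{-K-h}$.

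\begin{lem}\label{l:factor}
Let $\gamma$ be a frame weight and let $f_1,f_2,f_3$ be indicator functions. Put $f(\sigma)=\gamma(\sigma)\prod_jf_j(\sigma\cap R_j)$ if $\sigma$ is $\omega$-double with maximal window $\bR$, and $f(\sigma)=0$ otherwise. Then
\[
X_f\approx X_\gamma X_{f_1}X_{f_2}X_{f_3}.
\]
\end{lem}

\begin{proof}
For any window $\bR$, let $\gamma(\sigma^\bR,\bR)$ equal $\gamma(\sigma^\bR)$ if $\sigma^\bR$ is $\omega$-double with maximal window $\bR$, and let it be $0$ otherwise. Summing over all windows of $\sigma$, put
\[
G(\sigma)=\sum_\bR\gamma(\sigma^\bR,\bR)\prod_jf_j(\sigma\cap R_j).
\]
There are at most $|\sigma|^{12}$ windows, so $G$ is moderate.

First we show that $G(\sigma)=f(\sigma)$ for $\omega$-good $\sigma$. Both vanish unless $\sigma$ is $\omega$-double, so suppose it is, with maximal window $\bR^*$. The altered copies of Lemma~\ref{l:window} avoid the strips of $\bR^*$. Hence $\bR^*$ is the maximal window of $\sigma^{\bR^*}$, and it contributes $f(\sigma)$. Conversely, if $\bR$ contributes, then it is the window of a copy, so it lies within $\bR^*$. The altered copies then survive in $\sigma^\bR$, which forces $\bR=\bR^*$. By \eqref{e:bad}, $X_f\approx X_G$.

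Now insert $G$ in \eqref{e:Xf}, and fix $\sigma$ and $\bR$. The subsets $\sigma'$ that occur are those containing the bounding points of $\bR$. A point that lies in the strips but in no $R_j$ has no effect on the summand, so the alternating sum vanishes if there is such a point. The remaining pairs $(\sigma,\bR)$ correspond bijectively to the following data: a permutation with a window whose strips are empty, and three arbitrary permutations to be placed in the rectangles. For these pairs the alternating sum is a product of four independent sums. Hence $X_G=EX_{f_1}X_{f_2}X_{f_3}$, where $E$ does not depend on the $f_j$. Taking all $f_j\equiv1$, so that $X_{f_j}=1$, shows that $E\approx X_\gamma$.
\end{proof}

\section{From one pattern to several}\label{s:transfer}

We prove Proposition~\ref{p:transfer} by induction on $T$. For $T=1$ we take $M=1$ and use Lemma~\ref{l:tame}. In the other cases, let $h$ be the least multiple of $288$ for which $g\ge4L$. Then $L'=K+h+g$ is at most an absolute constant times $L$.

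\subsection{Two patterns}
Let $\tau,\tau'\ge\alpha$, and let $F_\omega[\tau,\tau']$ be the frame with $\tau$ inserted in slot $3$ and $\tau'$ in slot $4$. By (H) and Lemma~\ref{l:tame}, the series
\[
Y(\tau,\tau')=\sum_\omega(-1)^{|\omega|}B_{F_\omega[\tau,\tau']}
\]
is tame, since it has $e^{o(n)}$ terms. Here $|\omega|$ is the number of switches set to $21$. The signs serve to cancel the contribution of permutations in which the frame cannot be shifted.

\begin{lem}\label{l:Y}
There are series $E,E'\prec n^{-K-h}$, independent of $\tau$ and $\tau'$, such that
\begin{equation}\label{e:Y}
Y(\tau,\tau')\approx B_\tau B_{\tau'}\,(E'-EB_{\tau,\tau'}).
\end{equation}
The lowest nonzero term of $E$ has degree $K+h$.
\end{lem}

\begin{proof}
For a set $S$ of switches, let $N_{S,\omega}(\sigma)$ be the number of distinct restrictions to $S$ of copies of $F_\omega[\tau,\tau']$ in $\sigma$. In particular, $N_{\emptyset,\omega}$ is the indicator function of containment. Put
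\[
\Phi_\omega=\sum_S(-1)^{|S|}N_{S,\omega}.
\]
This function is moderate, because $N_{S,\omega}(\sigma)\le\binom{|\sigma|}{2|S|}\le\kappa^{-K}(1+\kappa)^{|\sigma|}$ with $\kappa=1/\log n$.

Let $v\in S$. Given $\sigma$ and a restriction to $S$, exchange the heights of the two points in the image of $v$. The two points of a switch are adjacent in both orders of the pattern. So every copy that extends the restriction becomes a copy of the pattern with the switch $v$ reversed. This operation is an involution, and it shows that the mean of $N_{S,\omega}$ over permutations of a given length does not depend on $\omega_v$. Hence all terms with $S\ne\emptyset$ cancel in the sum over $\omega$, and
\[
Y(\tau,\tau')=\sum_\omega(-1)^{|\omega|}X_{\Phi_\omega}.
\]

If $\sigma$ is $\omega$-good but not $\omega$-double, Lemma~\ref{l:switch} provides a switch $v$ with $N_{S\cup\{v\},\omega}(\sigma)=N_{S,\omega}(\sigma)$ for all $S$. Thus $\Phi_\omega(\sigma)=0$.

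Suppose $\sigma$ is $\omega$-double with maximal window $\bR$. Let $\cN_S$ and $\cN'_S$ be the sets of restrictions to $S$ of the left and of the right copies of $F_\omega$. By Lemma~\ref{l:window}, these sets do not change when we pass to $\sigma^\bR$. Put
\[
\chi=[\tau](\sigma\cap R_1)\,[\tau'](\sigma\cap R_2),\qquad
\chi'=[\tau](\sigma\cap R_2)\,[\tau'](\sigma\cap R_3).
\]
If $\chi=0$, no left copy extends to a copy of $F_\omega[\tau,\tau']$. If $\chi=1$, every left copy does so after an alteration that leaves its switches in place. The same holds for $\chi'$ and right copies. Therefore
\[
N_{S,\omega}(\sigma)=|\cN_S|\,\chi+|\cN'_S|\,\chi'-|\cN_S\cap\cN'_S|\,\chi\chi'.
\]
The alternating sums over $S$ of these three coefficients are frame weights. Now \eqref{e:bad} and Lemma~\ref{l:factor} give \eqref{e:Y}, with
\[
E=\sum_\omega(-1)^{|\omega|}X_{\gamma_\omega},\qquad\gamma_\omega=\sum_S(-1)^{|S|}|\cN_S\cap\cN'_S| .
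\]

By Lemma~\ref{l:dich}, an $\omega$-double permutation has length at least $K+h$. If equality holds, it has exactly two copies of $F_\omega$, formed by its first $K$ and its last $K$ points. Then only $S=\emptyset$ contributes, and $\gamma_\omega=1$. Moreover $\omega$ is the same in all $m$ periods, so $|\omega|$ is even. This case does occur, for the frame with $m+1$ periods and $\omega=0$. So $E$ begins with a positive multiple of $u^{K+h}$.
\end{proof}

We eliminate $E$ and $E'$ using two special choices of $(\tau,\tau')$. Put
\[
A=B_\alpha,\quad A'=B_{\alpha\oplus1},\quad Y_0=Y(\alpha,\alpha),\quad N=A'Y_0-A\,Y(\alpha,\alpha\oplus1).
\]
All four series are tame, and \eqref{e:Y} gives
\begin{align*}
N&\approx EA^2A'(A'-A),\\
B_\tau B_{\tau'}Y_0-A^2Y(\tau,\tau')&\approx EA^2B_\tau B_{\tau'}(B_{\tau,\tau'}-A).
\end{align*}
Since $\alpha$ is fixed, the first relation shows that $N$ is a multiplier of order $K+h+4|\alpha|+1$. Suppose $\tau,\tau'$ have length at most $L$. Then $M=NB_\tau B_{\tau'}$ is a multiplier of order $k\le K+h+3L$, and
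\[
MB_{\tau,\tau'}\approx MA+A'(A'-A)\big(B_\tau B_{\tau'}Y_0-A^2Y(\tau,\tau')\big).
\]
The right side is tame, and $K+h+g\ge k+L$. This settles the case $T=2$.

\subsection{More patterns}
Suppose the proposition holds for some $T\ge2$. Let $\tau_1,\ldots,\tau_{T+1}$ be given, and write $*$ for the list $\tau_3,\ldots,\tau_{T+1}$. The switches are no longer needed, because a second pattern can force the shift. Take $\omega=0$. Let $F^+$ be the frame with $m+1$ periods, and let $F^+[\tau]$ have $\tau$ inserted in slot $4$.

In a $0$-good permutation, the first $m$ periods and the last $m$ periods of a copy of $F^+$ form a left and a right copy of $F_0$. Altering the left copy as in Lemma~\ref{l:window} produces another copy of $F^+$, whose slot $4$ is $R_2$. So the indicator function $\gamma$ of the $0$-good permutations that contain $F^+$ is a frame weight. Such a permutation contains $F^+[\tau]$ exactly when $\sigma\cap R_2\ge\tau$. It contains $F_0[\tau_1,\tau_2]$ exactly when $\chi+\chi'-\chi\chi'=1$, with $\chi,\chi'$ defined as before for the pair $(\tau_1,\tau_2)$. Put
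\[
N=B_{F^+[\alpha]},\qquad Y=B_{F_0[\tau_1,\tau_2],\,F^+[\tau_3],\ldots,F^+[\tau_{T+1}]}.
\]
By \eqref{e:bad} and Lemma~\ref{l:factor}, $N\approx X_\gamma B_\alpha$ and
\[
Y\approx X_\gamma\big(B_{\tau_1}B_{\tau_2,*}+B_{\tau_1,*}B_{\tau_2}-B_{\tau_1}B_{\tau_1,\tau_2,*}B_{\tau_2}\big).
\]
It follows that
\begin{equation}\label{e:step}
NB_{\tau_1}B_{\tau_2}\,B_{\tau_1,\tau_2,*}\approx NB_{\tau_1}B_{\tau_2,*}+NB_{\tau_2}B_{\tau_1,*}-B_\alpha Y .
\end{equation}

Each of $B_{\tau_1,*}$, $B_{\tau_2,*}$ and $Y$ involves $T$ patterns that contain $\alpha$ and have length at most $L'$. Apply the induction hypothesis to them, with $L'$ in place of $L$. Let $M'$ be the product of the three multipliers, and let $k'\le3C_TL'$ be its order. After multiplication by $M'$, each of the three series is tame up to an error $\prec n^{-k'-L'}$. By \eqref{e:step} the same is true of $MB_{\tau_1,\tau_2,*}$, where $M=M'NB_{\tau_1}B_{\tau_2}$. This $M$ is a multiplier of order at most $k'+K+h+3L\le k'+L'-L$. Proposition~\ref{p:transfer} is proved.

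\section{Removal of the multiplier}\label{s:div}

It remains to prove Proposition~\ref{p:div}. Write $B=X_f$ and $\lambda=1/1000$. By \eqref{e:Poi}, $\hat B(z)=e^{-z}Z(z)$, where $Z$ is a polynomial of degree $n+O(n^{4/5})$ whose coefficient of $z^n$ is at least $e^{-\eps n}/n!$. Also $|\hat B|\le e^w$ everywhere. We cannot simply divide by $M$, so we first replace it by a polynomial of degree $o(n)$.

1. \textit{Factorization.}
Write $M=\sum\mu_ju^j=M_0+M_1$, where $M_0$ consists of the terms with $j\le\lambda n$. Since $M\prec n^{-k}$ and $w(z)\le2|z|$, Cauchy's estimate on $|z|=j/2$ gives
\[
|\mu_j|\le n^{-k}(\lambda n)^je^{o(n)},\qquad j\le\lambda n .
\]
So $M_0(u)=u^kP(nu)$, where the polynomial $P$ satisfies $|P(0)|\ge1$ and $|P(v)|\le e^{o(n)}$ for $|v|\le1/\lambda$. By Jensen's formula, $P$ has $d=o(n)$ zeros in $|v|\le1/(2\lambda)$. Write $P=P_0P_1$, where $P_0(v)=\sum_{i=0}^dc_iv^i$ is the monic polynomial with these zeros.

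By the maximum principle, $|P_1|\le e^{o(n)}$ for $|v|\le1/\lambda$. Also $|P_1(0)|\ge(2\lambda)^d$. Harnack's inequality then gives $|1/P_1|\le e^{o(n)}$ for $|v|\le1/(4\lambda)$. Moreover
\begin{equation}\label{e:c}
|c_0|\ge e^{-o(n)},\qquad\sum|c_i|\le e^{o(n)}.
\end{equation}
Let $W(u)=1/P_1(nu)$. The $j$th coefficients of $W$ and of $M_0$ are at most $(4\lambda n)^je^{o(n)}$ in modulus, so
\begin{equation}\label{e:W}
|\hat W(z)|,\ |\hat M_0(z)|\le\exp\big(4\sqrt{\lambda n|z|}+o(n)\big).
\end{equation}

2. \textit{An estimate on an arc.}
Let $l=k+d+2=o(n)$. On the sector $\Omega$ defined by $\pi/3\le\arg z\le\pi/2$ and $|z|\le n+l$, we use the weight
\[
w_*(z)=\sqrt{n|z|}\,(1-\cos\arg z)\ge\tfrac12\sqrt{n|z|}.
\]
Here $2w_0=w\le w_*+o(n)$. By tameness and \eqref{e:W}, the functions $\hat X$, $\hat M$, $\hat W$, $\hat M_0$, and hence also $\hat M_1$, are bounded by $e^{w_*/2+o(n)}$ on $\Omega$.

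For $|z|\le\lambda n/20$, Cauchy's estimate for $\hat M$ on the circle of radius $\lambda n/2$ gives $|\hat M_1(z)|\le e^{\lambda n+o(n)}10^{-\lambda n}$. For $|z|\ge\lambda n/20$ we have $w_*/2\ge\lambda n$. In both cases
\[
|\hat M_1|\le e^{w_*-\lambda n+o(n)}\quad\text{on }\Omega .
\]
Now consider the series
\[
H=u^{k+2}P_0(nu)B=u^2W\big(X+(MB-X)-M_1B\big).
\]
Since $\sqrt{st}+\sqrt{(1-s)(1-t)}\le1$, formula \eqref{e:prod} yields
\[
|\hat H|\le e^{o(n)}\Big(e^{w_*/2}+\big(n^{-k}e^{-\delta n}+e^{-\lambda n}\big)e^{w_*}\Big)\quad\text{on }\Omega .
\]
Let $\Gamma$ be the arc $\{ne^{i\theta}:3\pi/8\le\theta\le11\pi/24\}$, which is $1/24$ of the circle $|z|=n$. By hypothesis $e^{-\lambda n}\le n^{-k}e^{-\delta n}$. So within distance $l$ of $\Gamma$ we have $|\hat H|\le n^{-k}e^{w-\delta n+o(n)}$.

Define the polynomial
\[
Z_1(z)=e^z\,\cD^l\hat H(z)=e^z\sum_{i=0}^dc_in^i\,\cD^{d-i}\hat B(z),
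\]
which has degree $D=d+\deg Z$. By Cauchy's estimate on unit discs, each application of $\cD$ costs a factor $O(n)$. Using the first expression on $\Gamma$, and the second with \eqref{e:c} on the whole circle, we obtain
\[
|Z_1|\le n^de^{n-\delta n+o(n)}\ \text{ on }\Gamma,\qquad|Z_1|\le n^de^{n+o(n)}\ \text{ on }|z|=n .
\]

Let $\|\cdot\|_\rho$ denote the maximum modulus on $|z|=\rho$, where $n\log n\le\rho\le2n\log n$. The function $\log|Z_1(z)/z^D|$ is subharmonic in $|z|>n$, including at infinity. Seen from $|z|=\rho$, the arc $\Gamma$ has harmonic measure $1/24+o(1)$. Since $D=n+d+O(n^{4/5})$, we conclude that
\begin{equation}\label{e:upper}
\|Z_1\|_\rho\le(\rho/n)^Dn^de^{n-\delta n/24+o(n)}=\frac{\rho^{n+d}}{n!}\,e^{-\delta n/24+o(n)} .
\end{equation}

3. \textit{A lower bound.}
Let $\Lambda$ be the linear map on polynomials that sends $z^j/j!$ to the Laguerre polynomial $L_j(z)=\sum_i\binom ji(-z)^i/i!$. By binomial inversion, $\Lambda$ is an involution. Since $|L_j(z)|\le(|z|+j)^j/j!$, it changes the norm $\|\cdot\|_\rho$ of a polynomial of degree at most $D$ by a factor of at most $(D+1)(1+D/\rho)^D=e^{o(n)}$, in either direction.

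A direct computation gives
\[
e^z\cD\Big(e^{-z}\frac{z^j}{j!}\Big)=(j+1)\frac{z^{j+1}}{(j+1)!}-(2j+1)\frac{z^j}{j!}+j\frac{z^{j-1}}{(j-1)!}\,,
\]
where the last term is absent for $j=0$. By the three-term recurrence, $\Lambda$ maps the right side to $-zL_j(z)$. Hence
\[
\Lambda Z_1=Q\cdot\Lambda Z,\qquad Q(z)=\sum_ic_in^i(-z)^{d-i}=\pm c_0\prod_{i=1}^d(z-z_i).
\]
By Chebyshev's theorem on monic polynomials, we can choose $\rho$ in the stated range so that $\prod\big|\rho-|z_i|\big|\ge(\rho/8)^d$. Then \eqref{e:c} gives $|Q|\ge\rho^de^{-o(n)}$ on $|z|=\rho$. Therefore
\[
\|Z_1\|_\rho\ge\rho^de^{-o(n)}\|Z\|_\rho\ge\frac{\rho^{n+d}}{n!}\,e^{-\eps n-o(n)} .
\]
Comparison with \eqref{e:upper} gives $\eps\ge\delta/24$. This completes the proof of Proposition~\ref{p:div}, and with it the proof of Theorem~\ref{t:main}.

\begin{remark}
The proof shows that a counterexample occurs in a large family of very long patterns, but it does not single one out. It leaves open the conjecture for $1324$ and for the patterns of length five. It also does not decide whether every sequence $(a_j(\pi))$ is log-convex, which is the simplest consequence of the Stieltjes property.
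\end{remark}

\end{document}
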